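\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ortho}{\mathrm{O}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Vect}{\operatorname{span}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\title{Products of unipotent isometries of index $2$:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An isometry $u$ is unipotent of index $2$ if $(u-\id)^2=0$. Over fields of characteristic other than $2$, de Seguins Pazzis has determined the products of two such isometries in orthogonal and symplectic groups, and has shown that three factors always suffice in symplectic groups.

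We give short proofs of these theorems in full generality. The hardest step of the original proof, the necessary condition for unipotent orthogonal transformations, is reduced to one observation: the sum of two totally isotropic subspaces is hyperbolic modulo its radical. The non-unipotent orthogonal case and the symplectic case follow from two computations in $\F[t,t^{-1}]$, viewed as a free module of rank $2$ over $\F[t+t^{-1}]$.
\end{abstract}

\noindent\emph{AMS Classification:} 15A23, 11E04, 15A21

\vskip 2mm
\noindent\emph{Keywords:} Unipotent isometry of index $2$, Orthogonal group, Symplectic group, Witt equivalence, Wall invariants

\section{Introduction}

\subsection{The problem}

Fix a field $\F$ in which $2\neq 0$. Let $V$ be a finite-dimensional vector space over $\F$, with a non-degenerate bilinear form $b$ that is symmetric or skewsymmetric. A \textbf{$U_2$-element} of $\GL(V)$ is an automorphism $\id+a$ with $a^2=0$; we allow $a=0$. Its inverse is $\id-a$, so it preserves $b$ exactly when $a$ is skewselfadjoint. A skewselfadjoint $a$ satisfies $b(ax,ay)=-b(x,a^2y)$. Hence it has square zero if and only if its range is totally isotropic.

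The products of two $U_2$-elements of $\GL(V)$ were described by Wang and Wu \cite{WangWu} over the complex numbers, and by Botha \cite{Botha} over any field. Hou, Xiao, Hao and Yuan \cite{Hou} wrote every complex symplectic matrix as a product of three symplectic $U_2$-elements. De Seguins Pazzis \cite{dSP} proved this over $\F$, and characterized the products of two $U_2$-elements in both $\Sp(b)$ and $\Ortho(b)$ by adapting his work on sums of square-zero operators \cite{dSPsum}.

Our purpose is to give a simpler proof of the theorems of \cite{dSP}, for which we know of no other proof. We rely on linear algebra, on the elements of Witt's theory \cite[Chapters I and II]{Lam}, and on the classical description of conjugacy classes of isometries (Theorem \ref{theo:Wall}), in terms of which the results are stated. All of this is also assumed in \cite{dSP}.

\subsection{Pairs as modules}

We adopt the vocabulary of \cite{dSP}. An \textbf{$\varepsilon$-isopair} $(b,u)$ consists of a form $b$ as above and an isometry $u$ of $b$, with $\varepsilon=1$ if $b$ is symmetric and $\varepsilon=-1$ if $b$ is skewsymmetric. It is \textbf{$U_2$-splittable} if $u$ is the product of two $U_2$-elements that preserve $b$. This property passes to isometric pairs and to orthogonal sums.

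Equip the ring $A:=\F[t,t^{-1}]$ with the involution $f\mapsto f^\bullet:=f(t^{-1})$, and put
$$\tau:=t-1,\qquad z:=t+t^{-1}-2,\qquad S:=\F[z].$$
Then
\begin{equation}\label{eq:z}
z=\tau+\tau^\bullet=-\tau\tau^\bullet=t^{-1}\tau^2
\qquad\text{and}\qquad z+4=t^{-1}(t+1)^2 .
\end{equation}
An automorphism $u$ makes $V$ an $A$-module, with $t$ acting as $u$. If $u$ is an isometry, then $b(fx,y)=b(x,f^\bullet y)$ for all $f\in A$. In that case the elements of $S$ act as selfadjoint operators, and
\begin{equation}\label{eq:perp}
\bigl(\im(u\pm\id)^k\bigr)^\perp=\Ker(u\pm\id)^k\qquad(k\geq 0).
\end{equation}

\subsection{A review of the Wall invariants}

Let $\Irr(\F)$ be the set of monic irreducible polynomials of $\F[t]$ other than $t$. For $p\in\Irr(\F)$ and $r\geq 1$, the \textbf{Jordan number} $n_{p,r}(u)$ is the multiplicity of $A/p^rA$ in a decomposition of $V$ into indecomposable modules. Let $p^\sharp\in\Irr(\F)$ be the generator of $p^\bullet A$. An isometry is similar to its inverse, so it satisfies $n_{p,r}(u)=n_{p^\sharp,r}(u)$.

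The \textbf{regular part} of a symmetric or skewsymmetric form is the non-degenerate form it induces modulo its radical. The Wall invariant $(b,u)_{p,r}$ of an $\varepsilon$-isopair is obtained from the regular part of
$$(x,y)\longmapsto b(x,qy)\qquad\text{on }\Ker p(u)^r,$$
where $q\in A$ is chosen as follows.
\begin{itemize}
\item \textbf{Hermitian invariants.} If $p=p^\sharp$ and $p\neq t\pm1$, then $p$ has even degree $2d$ and $t^{-d}p\in S$. Take $q=(t^{-d}p)^{r-1}$. Fix once and for all a nonzero $\F$-linear form $\ell_p$ on the field $A/pA$ that is invariant under the involution. The regular part lives on a vector space over $A/pA$. It equals $\ell_p\circ(b,u)_{p,r}$ for a unique form $(b,u)_{p,r}$, Hermitian if $\varepsilon=1$ and skew-Hermitian if $\varepsilon=-1$.
\item \textbf{Quadratic invariants.} Let $p=t-\eta$ with $\eta=\pm1$. For $\varepsilon=1$ and $r=2k+1$, take $q=(t+t^{-1}-2\eta)^k$. For $\varepsilon=-1$ and $r=2k+2$, take $q=(t-t^{-1})(t+t^{-1}-2\eta)^k$. In both cases $(b,u)_{p,r}$ is the regular part itself, and it is symmetric.
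\end{itemize}
The form $(b,u)_{p,r}$ has rank $n_{p,r}(u)$, and it is additive under orthogonal sums.

\begin{theo}[Wall \cite{Wall}; see also \cite{Huppert,Milnor}]\label{theo:Wall}
\leavevmode
\begin{enumerate}[(a)]
\item Two $\varepsilon$-isopairs with the same Jordan numbers and equivalent Wall invariants are isometric.
\item In a $1$-isopair, the numbers $n_{t\pm1,2k}(u)$ are even.
\item Every $-1$-isopair is an orthogonal sum of pairs whose module is either cyclic, or isomorphic to $(A/(t-\eta)^rA)^2$ with $\eta=\pm1$ and $r$ odd.
\end{enumerate}
\end{theo}

\subsection{Main results}

The following three theorems are due to de Seguins Pazzis \cite[Theorems 1.5, 1.6 and 1.12]{dSP}.

\begin{theo}\label{theo:Sp2}
For a symplectic form $b$ on $V$ and $u\in\Sp(b)$, these assertions are equivalent:
\begin{enumerate}[(i)]
\item $u$ factors into two $U_2$-elements of $\GL(V)$;
\item $(b,u)$ is $U_2$-splittable;
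\item $n_{t+1,r}(u)=0$ for all odd $r$.
\end{enumerate}
\end{theo}

\begin{theo}\label{theo:Sp3}
For a symplectic form $b$, each $u\in\Sp(b)$ factors into three $U_2$-elements of $\Sp(b)$.
\end{theo}

By Theorem \ref{theo:Sp2}, three factors are needed for $-\id$ when $V\neq\{0\}$.

A non-degenerate symmetric form is the orthogonal sum of a hyperbolic form and an anisotropic one. The latter is unique up to equivalence and is called its \textbf{anisotropic part}. We call \textbf{subform} of $B$ any form equivalent to a restriction of $B$. One says that $B$ \textbf{Witt-simplifies} $B'$ if the anisotropic part of $B'$ is a subform of $-B$.

\begin{theo}\label{theo:O}
Let $(b,u)$ be a $1$-isopair, and put $C_k:=(-1)^k(b,u)_{t-1,2k+1}$ for $k\geq0$. Then $(b,u)$ is $U_2$-splittable if and only if it has the following four properties:
\begin{enumerate}[(i)]
\item $n_{t+1,r}(u)=0$ for all odd $r$;
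\item $n_{p,r}(u)$ is even whenever $p\neq t-1$;
\item every Hermitian Wall invariant is hyperbolic;
\item $C_k$ Witt-simplifies $\underset{i>k}{\bot}\,C_i$ for all $k\geq0$.
\end{enumerate}
\end{theo}

We begin with a form of the commutation and stabilization lemmas of \cite{dSP,dSPsum}. It allows us to work with a sum instead of a product.

\begin{lemma}\label{lemma:stab}
Let $u=(\id+a)(\id+a')$, where $a$ and $a'$ are square-zero endomorphisms of $V$, and put $s:=a+a'$.
\begin{enumerate}[(a)]
\item The element $z$ acts on $V$ as $s^2=aa'+a'a$, and both $a$ and $a'$ are $S$-linear.
\item For all $k\geq0$ we have $\im(u-\id)^k=\im s^k$, and this space is stable under $a$ and $a'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $as=sa'$ and $a's=sa$. Hence $a$ and $a'$ commute with $s^2$ and stabilize every $\im s^k$. Expanding $u$ and $u^{-1}=(\id-a')(\id-a)$ gives $u+u^{-1}-2\id=s^2$. Finally, $u-\id=s(\id+a')$ and $\id+a'$ maps $\im s^k$ onto itself, so $(u-\id)(\im s^k)=\im s^{k+1}$.
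\end{proof}

For an isopair on a space of dimension $n$, the summands of the Fitting decomposition
$$V=\im(u-\id)^n\oplus\Ker(u-\id)^n$$
are orthogonal complements of each other, by \eqref{eq:perp}. The factors of a splitting stabilize the first summand by Lemma \ref{lemma:stab}, and hence also the second. So $(b,u)$ is $U_2$-splittable if and only if both summands are. In Theorem \ref{theo:O}, conditions (i) to (iii) involve only the first summand, and (iv) only the second. It is therefore enough to prove that theorem when $u-\id$ is invertible and when $u-\id$ is nilpotent.

\subsection{Structure of the article}

Section \ref{section:constructions} contains two computations in the ring $A$ and their first consequences. They give the symplectic theorems in Section \ref{section:Sp}, and the orthogonal theorem for invertible $u-\id$ in Section \ref{section:invertible}. They replace the calculation of the invariants of boxed-products in \cite{dSP}, as well as its appeals to the theorem of Wang, Wu and Botha and to the classification of pairs of bilinear forms.

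Section \ref{section:unipotent} treats unipotent orthogonal transformations, and the main simplification is there. In \cite{dSP}, the necessity of (iv) takes three reduction procedures, an induction on the nilindex and a five-step study of the case $(u-\id)^3=0$. We read $C_k$ directly on the subspaces $\im(u-\id)^k$ and restate (iv) in a symmetric form. Necessity then takes one paragraph, valid for every $k$ (Section \ref{section:necessity}), and sufficiency no longer needs an induction. The building blocks for sufficiency, hyperbolic pairs and twisted pairs, come from \cite{dSP}; we prove all that we use about them.

\section{Basic constructions}\label{section:constructions}

\subsection{Two computations with Laurent polynomials}

The relations $t^2=(z+2)t-1$ and $t^{-1}=z+2-t$ show that $S+St$ is a subring containing $t$ and $t^{-1}$. Thus $A=S+S\tau$. For $f,g\in S$, the element $f+g\tau$ is fixed by the involution only if $g=0$. It follows that \emph{$S$ is the fixed ring of the involution, and $(1,\tau)$ is a basis of the $S$-module $A$.}

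By \eqref{eq:z}, we have $t\cdot1=1+\tau$ and $t\tau=\tau+zt=z+(z+1)\tau$. In this basis, multiplication by $t$ therefore has the matrix
\begin{equation}\label{eq:factor}
\begin{bmatrix}1&z\\1&z+1\end{bmatrix}
=\begin{bmatrix}1&0\\1&1\end{bmatrix}\begin{bmatrix}1&z\\0&1\end{bmatrix}.
\end{equation}
This is the generic case of the block-triangular products used in \cite[Section 2]{dSP}.

Next, let $\det(f,g)\in S$ be the determinant of $f,g\in A$ in the basis $(1,\tau)$. Since $\tau+\tau^\bullet$ and $\tau\tau^\bullet$ lie in $S$, expanding the product gives $f^\bullet g\in\det(f,g)\,\tau+S$. Consequently, if two vectors $x,y$ of an isopair satisfy $b(x,Sy)=0$, then
\begin{equation}\label{eq:det}
b(fx,gy)=b\bigl(x,\det(f,g)\,\tau y\bigr)\qquad\text{for all }f,g\in A.
\end{equation}

\subsection{Hyperbolic pairs}

Let $f\in A\setminus\{0\}$ and $X:=A/fA$, with dual space $X^\star$. Give $X\times X^\star$ the form
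$$\bigl((x,\varphi),(y,\psi)\bigr)\longmapsto\varphi(y)+\varepsilon\psi(x).$$
Each $w\in\GL(X)$ yields the isometry $h(w):(x,\varphi)\mapsto(wx,\varphi\circ w^{-1})$. The map $h$ is a group homomorphism and takes $U_2$-elements to $U_2$-elements. Choosing for $w$ the multiplication by $t$, we get an $\varepsilon$-isopair $H_\varepsilon(f)$, whose module is isomorphic to $A/fA\oplus A/f^\bullet A$.

Every Wall invariant of $H_\varepsilon(f)$ is hyperbolic, because its space is the sum of two totally isotropic subspaces, coming from $X$ and from $X^\star$. Note also that an $\varepsilon$-isopair is isometric to $H_\varepsilon(f)$ as soon as its space is the direct sum of totally isotropic submodules $X$ and $Y$ with $X\simeq A/fA$. Indeed, $y\mapsto b(y,-)$ identifies $Y$ with $X^\star$.

\begin{lemma}\label{lemma:hyp}
For every nonzero $g\in S$, the pairs $H_\varepsilon(g)$ and $H_\varepsilon(g\tau)$ are $U_2$-splittable. In particular, so is $H_\varepsilon(\tau^r)$ for all $r\geq1$.
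\end{lemma}

\begin{proof}
Each factor in \eqref{eq:factor} represents a map $\id+c$, where $c$ is $S$-linear, $c^2=0$ and $c(A)\subset S\tau+Sz\subset\tau A$. Such a map stabilizes $gA$ and $g\tau A$. So multiplication by $t$ is a product of two $U_2$-elements on $A/gA$ and on $A/g\tau A$, and it remains to apply $h$. The last claim follows from $\tau^2A=zA$.
\end{proof}

\subsection{Products without nonzero fixed vectors}

No bilinear form is involved in the next two statements.

\begin{lemma}\label{lemma:L}
In the situation of Lemma \ref{lemma:stab}, assume that $u-\id$ is invertible, and consider the $S$-submodule $L:=\im a'$. Then $\tau x=ax$ for all $x\in L$, and
$$\tau L=\im a,\qquad V=L\oplus\tau L.$$
\end{lemma}

\begin{proof}
As $u-\id=a+a'+aa'$ is onto, $V=L+\im a$. The sum is direct because a square-zero map has rank at most $\frac12\dim V$. Applying $a$ gives $aL=\im a$. Finally, $u-\id$ agrees with $a$ on $L$ because $a'L=0$.
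\end{proof}

We recover the part of the theorem of \cite{Botha,WangWu} that we need.

\begin{cor}\label{cor:minus1}
If $u$ is a product of two $U_2$-elements of $\GL(V)$, then $n_{t+1,r}(u)=0$ for all odd $r$.
\end{cor}

\begin{proof}
By Lemma \ref{lemma:stab} we may restrict to $\im(u-\id)^{\dim V}$, and so assume that $u-\id$ is invertible. Write $L=\bigoplus_i Sx_i$ with $Sx_i\simeq S/g_iS$. By Lemma \ref{lemma:L}, $V$ is the direct sum of the modules $Ax_i=Sx_i\oplus S\tau x_i\simeq A/g_iA$. Now $g_i=(z+4)^kP(z)$ for some $k\geq 0$ and some polynomial $P$ with $P(-4)\neq0$. By \eqref{eq:z}, the exponent of $t+1$ in $g_i$ is $2k$.
\end{proof}

\section{Symplectic groups}\label{section:Sp}

\subsection{Products of two factors}

\begin{prop}\label{prop:cyclic}
A $-1$-isopair whose module is cyclic is $U_2$-splittable.
\end{prop}

\begin{proof}
Let $V=Ax$. For $g\in S$ we have $b(x,gx)=b(gx,x)=-b(x,gx)$, so $b(x,Sx)=0$. By \eqref{eq:det}, the form $(f,g)\mapsto b(fx,gx)$ on $A$ depends only on $\det(f,g)$. The two factors in \eqref{eq:factor} have determinant $1$, so they preserve this form, and hence its radical. That radical is the kernel of the surjection $f\mapsto fx$. The two factors thus induce $U_2$-elements of $\Sp(b)$, whose product is $u$.
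\end{proof}

The non-cyclic summands in Theorem \ref{theo:Wall}(c) have no nonzero Wall invariant. By part (a) of that theorem, they are isometric to $H_{-1}(\tau^r)$ or $H_{-1}((t+1)^r)$. Lemma \ref{lemma:hyp} and Proposition \ref{prop:cyclic} now give the following.

\begin{cor}\label{cor:Sp}
Every $-1$-isopair is the orthogonal sum of a $U_2$-splittable pair and of pairs $H_{-1}((t+1)^r)$ with $r$ odd.
\end{cor}

This proves (iii) $\Rightarrow$ (ii) in Theorem \ref{theo:Sp2}. The implication (ii) $\Rightarrow$ (i) is trivial, and (i) $\Rightarrow$ (iii) is Corollary \ref{cor:minus1}. \qed

\subsection{Products of three factors}

By Corollary \ref{cor:Sp}, it is enough to prove Theorem \ref{theo:Sp3} for $(b,u)=H_{-1}((t+1)^r)$, on $V=X\times X^\star$. Let $x$ generate the submodule $X$, so that $x\notin\im(u+\id)$. The transvection $w:y\mapsto y+b(x,y)x$ is a $U_2$-element of $\Sp(b)$. We show that $wu$ is cyclic.

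Since $w$ induces the identity on $X$ and on $V/X$, the map $wu+\id$ is nilpotent. Let $y$ be in its kernel. Then $uy=-w^{-1}y$, that is, $(u+\id)y=b(x,y)x$. By the choice of $x$, both sides vanish, so $y\in\Ker(u+\id)\cap x^\perp$. The space $\Ker(u+\id)$ is a plane, and by \eqref{eq:perp} it is not orthogonal to $x$. Hence $\dim\Ker(wu+\id)\leq1$, and $wu$ has a single Jordan cell.

By Proposition \ref{prop:cyclic}, $u=w^{-1}(wu)$ is a product of three $U_2$-elements of $\Sp(b)$. \qed

\section{Orthogonal groups: when $1$ is not an eigenvalue}\label{section:invertible}

The next statement contains Theorem \ref{theo:O} for invertible $u-\id$. Its last step adapts the usual way of splitting a pair of alternating forms (compare \cite{Scharlau}).

\begin{prop}\label{prop:invertible}
For a $1$-isopair $(b,u)$ with $u-\id$ invertible, these assertions are equivalent:
\begin{enumerate}[(a)]
\item conditions (i), (ii) and (iii) of Theorem \ref{theo:O} hold;
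\item $(b,u)$ is isometric to an orthogonal sum of pairs $H_1(g)$ with $g\in S\setminus\{0\}$;
\item $(b,u)$ is $U_2$-splittable.
\end{enumerate}
\end{prop}

\begin{proof}
(a) $\Rightarrow$ (b). Form the orthogonal sum, over all $r\geq 1$, of
\begin{itemize}
\item $\frac12n_{t+1,2r}(u)$ copies of $H_1((z+4)^r)$;
\item $\frac12n_{p,r}(u)$ copies of $H_1((t^{-d}p)^r)$, for each $p=p^\sharp$ of even degree $2d$;
\item $\frac12n_{p,r}(u)$ copies of $H_1((pp^\bullet)^r)$, for each unordered pair $\{p,p^\sharp\}$ with $p\neq p^\sharp$.
\end{itemize}
This sum and $(b,u)$ have the same Jordan numbers. For both of them the Hermitian invariants are hyperbolic and the quadratic ones are zero. They are isometric by Theorem \ref{theo:Wall}(a).

\vskip 2mm
(b) $\Rightarrow$ (c) and (a). Lemma \ref{lemma:hyp} gives (c), and then Corollary \ref{cor:minus1} gives (i). Conditions (ii) and (iii) hold because $H_1(g)$ has module $(A/gA)^2$ and hyperbolic Wall invariants.

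\vskip 2mm
(c) $\Rightarrow$ (b). Let $u=(\id+a)(\id+a')$ be a splitting, with $V\neq\{0\}$. If a subspace is stable under $a$ and $a'$, so is its orthogonal. By induction on the dimension, it suffices to find a nonzero such subspace on which $(b,u)$ restricts to some $H_1(g)$ with $g\in S$. The primary components of the $S$-module $V$ are pairwise orthogonal and stable under $a$ and $a'$. So we may assume that the annihilator of $V$ in $S$ is $m^rS$, with $m$ irreducible in $S$ and $r\geq1$.

By Lemma \ref{lemma:L}, $V=L\oplus\tau L$, and both summands are totally isotropic. We can therefore choose $x\in L$ with $m^{r-1}x\neq0$, and then $y\in L$ with $b(m^{r-1}x,\tau y)\neq0$. The module $Ax=Sx+S\tau x$ is stable under $a$ and $a'$, since
$$ax=\tau x,\qquad a(\tau x)=0,\qquad a'x=0,\qquad a'(\tau x)=a'ax=zx.$$
It is totally isotropic, since $2b(x,fx)=b(x,(f+f^\bullet)x)=0$ for all $f\in A$. The same holds for $Ay$.

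The kernel of the linear form $g\mapsto b(x,g\tau y)$ on $S$ contains $m^rS$ but not $m^{r-1}$. So any ideal $I$ inside this kernel satisfies $I+m^rS=m^rS$. Let $f\in A$ be such that $b(fx,Ay)=0$. By \eqref{eq:det}, we can take for $I$ the ideal $\det(f,A)$, which is generated by the two coordinates of $f$. Hence $f\in m^rA$.

The bilinear form induced by $(f,g)\mapsto b(fx,gy)$ on $A/m^rA$ is thus non-degenerate. It follows that $Ax$ and $Ay$ are isomorphic to $A/m^rA$ and that $b$ puts them in duality. Their sum is then direct and carries the pair $H_1(m^r)$.
\end{proof}

\section{Orthogonal groups: the unipotent case}\label{section:unipotent}

In this section $(b,u)$ is a $1$-isopair with $u-\id$ nilpotent. We show that it is $U_2$-splittable if and only if condition (iv) of Theorem \ref{theo:O} holds.

\subsection{Quadratic invariants and the ranges of the powers of $u-\id$}

For non-degenerate symmetric forms, write $B\sim B'$ if they are Witt-equivalent, that is, if their anisotropic parts are equivalent. The classes form a group under $\bot$, in which $-B$ is the opposite of $B$.

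For a subspace $E$ of $V$, let $[E]$ be the regular part of the restriction of $b$ to $E$. If $E\subset E'$ then $[E]$ is a subform of $[E']$, because a complement of the radical in $E$ meets the radical of $E'$ trivially. We need one standard fact.

\begin{lemma}\label{lemma:Witt}
If $M\subset E$ are subspaces of $V$, then $[E]\sim[M]\,\bot\,[E\cap M^\perp]$.
\end{lemma}

\begin{proof}
Passing to the quotient of $E$ by its radical changes none of the three forms. So we may assume that $E$ is the whole space and is non-degenerate. Then $R:=M\cap M^\perp$ is the radical of both $M$ and $M^\perp$, and $R^\perp=M+M^\perp$. Hence $[R^\perp]\simeq[M]\,\bot\,[M^\perp]$. As $R$ is totally isotropic, $[E]$ is the orthogonal sum of $[R^\perp]$ and $\dim R$ hyperbolic planes.
\end{proof}

For $k\geq0$, put
$$W_k:=\im(u-\id)^k,\qquad D_k:=\text{the anisotropic part of }\underset{i\geq k}{\bot}\,C_i .$$

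\begin{prop}\label{prop:W}
For all $k\geq0$, we have $C_k\simeq[W_k\cap W_{k+1}^\perp]$ and $D_k\sim[W_k]$.
\end{prop}

\begin{proof}
The map $x\mapsto\tau^kx$ sends $\Ker(u-\id)^{2k+1}$ onto $W_k\cap\Ker(u-\id)^{k+1}$, which is $W_k\cap W_{k+1}^\perp$ by \eqref{eq:perp}. By \eqref{eq:z}, it satisfies $b(\tau^kx,\tau^ky)=(-1)^kb(x,z^ky)$. Taking regular parts gives the first claim. Lemma \ref{lemma:Witt} then yields $[W_k]\sim C_k\,\bot\,[W_{k+1}]$. The second claim follows, since $W_i=\{0\}$ for large $i$.
\end{proof}

Condition (iv) says that $-D_{k+1}$ is a subform of $C_k$ for all $k$. We restate it in two ways, one for each implication.

\begin{lemma}\label{lemma:restate}
For each $k\geq0$, these assertions are equivalent:
\begin{enumerate}[(a)]
\item $-D_{k+1}$ is a subform of $C_k$;
\item $D_k$ is a subform of $C_k$;
\item $C_k$ is the orthogonal sum of $D_k$, of $-D_{k+1}$ and of a hyperbolic form.
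\end{enumerate}
\end{lemma}

\begin{proof}
By definition, $C_k\sim D_k\,\bot\,(-D_{k+1})$. If one of these two anisotropic forms is a subform of $C_k$, its orthogonal complement is Witt-equivalent to the other. That complement is then the sum of the other form and a hyperbolic form. So (a) and (b) each imply (c). The converses are clear.
\end{proof}

\subsection{Twisted pairs}

The following example is, up to notation, that of \cite[Section 5.2]{dSP}. Lemma \ref{lemma:stab} shortens the computation of its Jordan cells. We write $\langle\alpha\rangle$ for the form $(x,y)\mapsto\alpha xy$ on $\F$.

\begin{lemma}\label{lemma:twisted}
Let $k\geq1$ and $\alpha\in\F\setminus\{0\}$. There is a $U_2$-splittable unipotent $1$-isopair $T_k(\alpha)$ with just two Jordan cells, of sizes $2k+1$ and $2k-1$, for which $C_k\simeq\langle\alpha\rangle$ and $C_{k-1}\simeq\langle-\alpha\rangle$.
\end{lemma}

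\begin{proof}
Put $n:=2k$. Take a symmetric form $b$ with a basis $(e_1,\dots,e_n,f_1,\dots,f_n)$ such that $b(e_i,e_j)=b(f_i,f_j)=0$ and $b(e_i,f_j)=\delta_{ij}$. Set $e_{n+1}:=f_1$, and consider the skewselfadjoint maps
$$c_i:x\longmapsto b(f_i,x)\,e_{i+1}-b(e_{i+1},x)\,f_i\qquad(1\leq i\leq n).$$
Let $a$ be the sum of the $c_i$ with $i$ odd, and $a'$ the sum of those with $i$ even. Their ranges lie respectively in
$$\Vect(f_1,f_3,\dots,f_{n-1},e_2,e_4,\dots,e_n),\qquad
\Vect(f_2,f_4,\dots,f_n,e_3,e_5,\dots,e_{n+1}).$$
Both spaces are totally isotropic, so $a^2=a'^2=0$. With $u:=(\id+a)(\id+a')$, the pair $(b,u)$ is $U_2$-splittable.

The map $s=a+a'$ is given by
$$se_1=e_2-f_n,\qquad sf_1=0,\qquad se_i=e_{i+1},\quad sf_i=-f_{i-1}\quad(2\leq i\leq n).$$
Thus $s^j(e_2\pm f_n)=e_{j+2}\pm(-1)^jf_{n-j}$ for $0\leq j\leq n-1$. As $n$ is even, $s$ has the two chains
$$e_1\mapsto e_2-f_n\mapsto\cdots\mapsto e_n-f_2\mapsto 2f_1\mapsto0,
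\qquad e_2+f_n\mapsto\cdots\mapsto e_n+f_2\mapsto0 .$$
They have $n+1$ and $n-1$ nonzero terms, which together form a basis. By Lemma \ref{lemma:stab}, the powers of $u-\id$ have the same ranks as those of $s$. So $u$ is unipotent with cells of sizes $2k+1$ and $2k-1$.

The forms $C_k$ and $C_{k-1}$ have rank $1$, and $C_k\,\bot\,C_{k-1}\sim[W_0]=b$ by Proposition \ref{prop:W}. Since $b$ is hyperbolic, $C_{k-1}\simeq-C_k$. Multiplying $b$ by a suitable nonzero scalar leaves $\Ortho(b)$ unchanged and makes $C_k\simeq\langle\alpha\rangle$.
\end{proof}

\subsection{Sufficiency of the condition}

Assume (iv). By Lemma \ref{lemma:restate}, each $C_k$ is the orthogonal sum of $D_k$, of $-D_{k+1}$ and of some number $h_k$ of hyperbolic planes. Diagonalize $D_k\simeq\langle\alpha_{k,1}\rangle\,\bot\cdots\bot\,\langle\alpha_{k,d_k}\rangle$, and form the finite orthogonal sum of
\begin{itemize}
\item the pair $(D_0,\id)$;
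\item the pairs $T_k(\alpha_{k,j})$, for $k\geq1$ and $1\leq j\leq d_k$;
\item $h_k$ copies of $H_1(\tau^{2k+1})$, for $k\geq0$;
\item $\frac12n_{t-1,2k}(u)$ copies of $H_1(\tau^{2k})$, for $k\geq1$ (see Theorem \ref{theo:Wall}(b)).
\end{itemize}
This sum is $U_2$-splittable by Lemmas \ref{lemma:hyp} and \ref{lemma:twisted}. The first two items contribute $D_k\,\bot\,(-D_{k+1})$ to its invariant $C_k$, and the third contributes $h_k$ hyperbolic planes. The fourth supplies the cells of even size. So the sum has the Jordan numbers and Wall invariants of $(b,u)$, and it is isometric to $(b,u)$ by Theorem \ref{theo:Wall}(a).

\subsection{Necessity of the condition}\label{section:necessity}

Let $u=(\id+a)(\id+a')$ be a splitting, fix $k\geq0$, and put $M:=aW_k+a'W_k$. By Lemma \ref{lemma:stab},
$$W_{k+1}=(a+a')W_k\subset M\subset W_k .$$
The space $M$ is the sum of two totally isotropic subspaces, so $[M]$ is hyperbolic. Lemma \ref{lemma:Witt} and Proposition \ref{prop:W} give
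$$[W_k\cap M^\perp]\sim[W_k]\sim D_k .$$
Being anisotropic, $D_k$ is therefore a subform of $[W_k\cap M^\perp]$, which is itself a subform of $[W_k\cap W_{k+1}^\perp]\simeq C_k$. By Lemma \ref{lemma:restate}, condition (iv) holds. Together with Proposition \ref{prop:invertible} and the Fitting decomposition, this finishes the proof of Theorem \ref{theo:O}. \qed

\end{document}
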